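\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Lipschitz Stability and Uniqueness for the Retrospective Mean Field Games Problem via One Differential Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klibanov and Averboukh proved that a solution of the second order mean field games system depends in a Lipschitz way on the terminal payoff and on the initial and terminal distributions of players. Their proof and its later simplification combine two Carleman estimates with two large parameters. We obtain the theorem from a first order differential inequality for one explicit quadratic functional. The inequality follows by multiplying each equation by a single test function. The proof also needs fewer a priori bounds and weaker norms of the data.
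\end{abstract}

\noindent\textbf{Key Words}: mean field games system, retrospective problem, energy method, Lipschitz stability, uniqueness

\noindent\textbf{2020 MSC codes}: 91A16, 35R30

\section{Introduction}

This paper gives a short proof of the theorem of Klibanov and Averboukh \cite[Theorem 4.1]{KA} on the retrospective problem for the second order mean field games system (MFGS). In this problem the terminal distribution of players is known along with the two conventional data. The theorem asserts Lipschitz stability with respect to these three functions, and hence uniqueness. We prove all of its assertions in a somewhat stronger form.

Our tool is a differential inequality for an indefinite quadratic functional. It has two classical sources. One is the proof of backward uniqueness for a parabolic equation by comparing a stronger and a weaker norm of the solution, see \cite{AN,BT} and, for rough coefficients, \cite{Kuk}. The other is the cone condition of the theory of inertial manifolds, which is an inequality of the same form as ours, see \cite{Z} and, for a version in a negative Sobolev norm, \cite{KZ}. No result of these works is used below. Our contribution is the choice of a functional that handles both equations of the MFGS at once.

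Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The conventional data alone do not always determine the equilibrium \cite{BF}, and this motivates an additional measurement.

Let $\beta ,T>0$. Let $\Omega \subset \mathbb{R}^{n}$ be a bounded domain of volume $|\Omega|$ with a piecewise smooth boundary. As in \cite{KA}, this is understood so that the trace theorem and the Gauss formula hold; a Lipschitz boundary is enough. Put $Q_{T}=\Omega \times (0,T)$ and $S_{T}=\partial \Omega \times (0,T)$. The value function $v$ and the density of players $m$ satisfy in $Q_T$
\begin{equation}
\begin{gathered}
v_{t}+\beta \Delta v+\frac{\varkappa ^{2}(x)}{2}|\nabla v|^{2}
+F\Big(x,t,\int_{\Omega }K(x,y)m(y,t)\,dy,\,m(x,t)\Big)=0, \\
m_{t}-\beta \Delta m+\nabla \cdot \big(\varkappa ^{2}(x)\,m\nabla v\big)=0,
\end{gathered}
\label{1.1}
\end{equation}
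see \cite[Section 5]{KA} for the derivation. The boundary conditions and the data are
\begin{gather}
\partial _{n}v=\partial _{n}m=0\quad \text{on }S_{T},  \label{1.2}\\
v(x,T)=v_{T}(x),\quad m(x,0)=m_{0}(x),\quad m(x,T)=m_{T}(x).  \label{1.3}
\end{gather}

Let $u=v_1-v_2$ and $p=m_1-m_2$ be the differences of two solutions. In \cite{KA} the divergence in (\ref{1.1}) is expanded, which puts the second order term $\Delta u$ in the equation for $p$. This term is dominated by means of two Carleman estimates, whose two large parameters are chosen one after the other. The simplest earlier argument known to us is due to Liu and Yamamoto \cite{LY}, who work with a linearized system. They start from two Carleman estimates with the weight $\exp (2se^{\lambda t})$, apply one of them to a rescaled function to gain a factor in front of $(\Delta u)^2$, and absorb the coupling terms for large $s$ and $\lambda$. Carleman estimates also give H\"older stability from the terminal data alone \cite{KLL,LY}, including some degenerate cases \cite{Ch}. With $v(x,0)$ given in place of $m_T$, Lipschitz stability was proven in \cite{K}, where the term with $\Delta u$ is integrated by parts. We refer to the book \cite{KL} for this field.

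We do not expand the divergence. Instead, we read the equation for $p$ in the dual of $H^1(\Omega)$, where the coupling is of lower order. We then show that, for an explicit number $k$, the function
\begin{equation*}
L(t)=\Vert p(t)\Vert _{L_2}^{2}-ke^{kt}\Vert p(t)\Vert _{(H^{1})^{\ast }}^{2}-\Vert u(t)\Vert _{H^{1}}^{2}
\end{equation*}
decreases after multiplication by an integrating factor, and that its rate of decrease controls all the required norms. The positive term of $L$ is known at $t=0$ and the negative terms are known at $t=T$. Hence one integration finishes the proof.

All functions below are real valued. Section 2 contains an identity which is needed only when $\Omega$ is a rectangular prism. The differential inequality is proven in section 3 and is applied to problem (\ref{1.1})--(\ref{1.3}) in section 4.

\section{An Integral Identity}

The following identity is Lemma 2.1 of \cite{KA}. We prove it by the standard reflection argument.

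\medskip
\noindent\textbf{Lemma 2.1.} \emph{Let $\Omega =(-a_{1},a_{1})\times \dots \times (-a_{n},a_{n})$. If $w\in H^{2}(\Omega )$ and $\partial _{n}w=0$ on $\partial \Omega$, then}
\begin{equation}
\sum_{i,j=1}^{n}\int_{\Omega }w_{x_{i}x_{j}}^{2}\,dx=\int_{\Omega }(\Delta w)^{2}\,dx.  \label{2.1}
\end{equation}

\noindent\textbf{Proof.} Extend $w$ by even reflections in the faces to a function $W\in H^1_{loc}(\mathbb{R}^n)$ of period $4a_i$ in $x_i$. The derivative $W_{x_i}$ is odd across the faces orthogonal to the $x_i$ axis, where $w_{x_i}=0$, and is even across the other faces. So its traces from the two sides of each face agree, and $W\in H_{loc}^{2}(\mathbb{R}^{n})$. For $W$ on a period cell, (\ref{2.1}) follows from Parseval's identity, since $\sum_{i,j}\xi _{i}^{2}\xi _{j}^{2}=|\xi |^{4}$. The cell consists of $2^{n}$ copies of $\Omega$, which contribute equally to each side. $\square$

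\section{A Differential Inequality}

Let $(f,g)$ and $\Vert f\Vert$ be the scalar product and the norm of $L_{2}(\Omega )$. Equip $H^{1}(\Omega )$ with
\begin{equation*}
(f,g)_{1}=(f,g)+\beta (\nabla f,\nabla g),\qquad \Vert f\Vert _{1}^{2}=(f,f)_{1},
\end{equation*}
and put $A=I-\beta \Delta$. For $f\in L_{2}(\Omega )$ the Riesz theorem defines $Rf\in H^{1}(\Omega )$ by
\begin{equation}
(Rf,\eta )_{1}=(f,\eta ),\qquad \forall \eta \in H^{1}(\Omega ).  \label{3.1}
\end{equation}
Since $(f,Rg)=(Rf,Rg)_{1}$, the operator $R$ is symmetric in $L_2(\Omega)$. Denote $\Vert f\Vert _{-1}=\Vert Rf\Vert _{1}$. Taking $\eta=Rf$ in (\ref{3.1}), we get
\begin{equation}
\Vert f\Vert _{-1}^{2}=(f,Rf),\qquad \Vert f\Vert _{-1}\leq \Vert f\Vert .  \label{3.2}
\end{equation}

Following \cite{KA}, we write $H_{0}^{2}(Q_{T})=\{w\in H^{2}(Q_{T}):\partial _{n}w=0\text{ on }S_{T}\}$. Every such $w$ belongs to $H^{1}(0,T;H^{1}(\Omega ))$. Hence the quadratic functionals below are absolutely continuous on $[0,T]$ and can be differentiated by the product rule. Also, by the Gauss formula, for almost every $t$
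\begin{equation}
(w,\eta )_{1}=(Aw,\eta ),\qquad \forall \eta \in H^{1}(\Omega ).  \label{3.3}
\end{equation}

\noindent\textbf{Theorem 3.1.} \emph{Let $u,p\in H_{0}^{2}(Q_{T})$ and $N(t)=\Vert p\Vert ^{2}+\Vert u\Vert _{1}^{2}$. Suppose that for some $c>0$ and almost every $t\in (0,T)$}
\begin{align}
\Vert u_{t}-Au\Vert &\leq \sqrt{cN},  \label{3.4}\\
(p_{t},\eta )+(p,\eta )_{1} &\leq \sqrt{cN}\,\Vert \eta \Vert _{1},\qquad \forall \eta \in H^{1}(\Omega ).  \label{3.5}
\end{align}
\emph{Then there is a number $C=C(c,T)>0$ such that}
\begin{equation}
\int_{0}^{T}\big(\Vert u_{t}\Vert ^{2}+\Vert Au\Vert ^{2}+\Vert u\Vert _{1}^{2}+\Vert p\Vert _{1}^{2}\big)dt
\leq C\big(\Vert p(0)\Vert ^{2}+\Vert p(T)\Vert _{-1}^{2}+\Vert u(T)\Vert _{1}^{2}\big).  \label{3.6}
\end{equation}

\noindent\textbf{Proof.} Put $k=2c+1$ and $\mu (t)=ke^{kt}$, so that $\mu ^{\prime }=k\mu$ and $\mu \geq k$. Define
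\begin{equation*}
\psi =p-\mu Rp,\qquad
L=(p,\psi )-\Vert u\Vert _{1}^{2}=\Vert p\Vert ^{2}-\mu \Vert p\Vert _{-1}^{2}-\Vert u\Vert _{1}^{2}.
\end{equation*}

\textbf{Step 1.} By (\ref{3.3}) with $\eta =u_t$ and by (\ref{3.4}),
\begin{equation}
\frac{d}{dt}\Vert u\Vert _{1}^{2}=2(Au,u_{t})
=\Vert u_{t}\Vert ^{2}+\Vert Au\Vert ^{2}-\Vert u_{t}-Au\Vert ^{2}
\geq \Vert u_{t}\Vert ^{2}+\Vert Au\Vert ^{2}-cN.  \label{3.7}
\end{equation}

\textbf{Step 2.} The symmetry of $R$ and (\ref{3.1}) give, respectively,
\begin{equation*}
\frac{d}{dt}(p,\psi )=2(p_{t},\psi )-k\mu \Vert p\Vert _{-1}^{2},\qquad
(p,\psi )_{1}=\Vert \psi \Vert _{1}^{2}+\mu (p,\psi ).
\end{equation*}
Take $\eta =2\psi$ in (\ref{3.5}) and use $2\sqrt{cN}\Vert \psi \Vert _{1}\leq cN+\Vert \psi \Vert _{1}^{2}$. We obtain
\begin{equation}
\frac{d}{dt}(p,\psi )+2\mu (p,\psi )+\Vert \psi \Vert _{1}^{2}\leq cN-k\mu \Vert p\Vert _{-1}^{2}.  \label{3.8}
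\end{equation}

\textbf{Step 3.} Let $D=N+\Vert \psi \Vert _{1}^{2}+\Vert u_{t}\Vert ^{2}+\Vert Au\Vert ^{2}$. Subtract (\ref{3.7}) from (\ref{3.8}) and add $N$ to both sides:
\begin{equation*}
L^{\prime }+2\mu \big(L+\Vert u\Vert _{1}^{2}\big)+D\leq k\big(N-\mu \Vert p\Vert _{-1}^{2}\big)=kL+2k\Vert u\Vert _{1}^{2}.
\end{equation*}
Since $\mu \geq k$, this gives the differential inequality
\begin{equation}
L^{\prime }+(2\mu -k)L+D\leq 0.  \label{3.9}
\end{equation}
Its integrating factor $\rho (t)=\exp \int_{0}^{t}(2\mu(s) -k)\,ds$ is at least $1$. Hence $(\rho L)^{\prime }\leq -D$, and
\begin{equation*}
\int_{0}^{T}D\,dt\leq L(0)-\rho (T)L(T)
\leq \Vert p(0)\Vert ^{2}+\rho (T)\big(\mu (T)\Vert p(T)\Vert _{-1}^{2}+\Vert u(T)\Vert _{1}^{2}\big).
\end{equation*}
This implies (\ref{3.6}), because $\Vert p\Vert _{1}\leq \Vert \psi \Vert _{1}+\mu (T)\Vert p\Vert$ by (\ref{3.2}). $\square$

\medskip
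\noindent\textbf{Remark 3.1.} \emph{The factor $\rho (t)=\exp (2e^{kt}-2-kt)$ is a double exponential, like the weight of \cite{LY}, and the growth of $\mu$ plays the role which the convexity of the exponent plays in a Carleman estimate. The two methods share this mechanism. What the present proof removes is the separate weighted estimates for the two operators, the balancing of their parameters, and the second order coupling term.}

\section{Lipschitz Stability and Uniqueness}

The norm of $H^{1,0}(Q_{T})$ is formed by the $L_{2}(Q_{T})$ norms of $w$ and $\nabla w$. The norm of $H^{2,1}(Q_{T})$ also includes those of $w_{t}$ and of all $w_{x_{i}x_{j}}$.

\medskip
\noindent\textbf{Theorem 4.1.} \emph{Let $M>0$, $\varkappa \in C^{1}(\overline{\Omega })$, $|\varkappa |\leq M$, $|K|\leq M$, and for all values of the arguments let}
\begin{equation}
|F(x,t,y_{1},z_{1})-F(x,t,y_{2},z_{2})|\leq M\big(|y_{1}-y_{2}|+|z_{1}-z_{2}|\big).  \label{4.1}
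\end{equation}
\emph{For $i=1,2$ let $v_{i},m_{i}\in H_{0}^{2}(Q_{T})$ solve (\ref{1.1})--(\ref{1.3}) with data $v_{T}^{(i)},m_{0}^{(i)},m_{T}^{(i)}$, and let $|\nabla v_{i}|\leq M$ and $|m_{i}|\leq M$ in $Q_{T}$. Denote $u=v_{1}-v_{2}$, $p=m_{1}-m_{2}$ and}
\begin{equation*}
\delta =\big\Vert v_{T}^{(1)}-v_{T}^{(2)}\big\Vert _{H^{1}(\Omega )}
+\big\Vert m_{T}^{(1)}-m_{T}^{(2)}\big\Vert _{-1}
+\big\Vert m_{0}^{(1)}-m_{0}^{(2)}\big\Vert _{L_{2}(\Omega )}.
\end{equation*}
\emph{Then there is a number $C_{1}=C_{1}(\beta ,M,T,|\Omega |)>0$ such that}
\begin{align}
\Vert u_{t}\Vert _{L_{2}(Q_{T})}+\Vert \Delta u\Vert _{L_{2}(Q_{T})}+\Vert u\Vert _{H^{1,0}(Q_{T})}&\leq C_{1}\delta ,  \label{4.2}\\
\Vert p\Vert _{H^{1,0}(Q_{T})}&\leq C_{1}\delta .  \label{4.3}
\end{align}
\emph{If $\Omega$ is a rectangular prism, then also}
\begin{equation}
\Vert u\Vert _{H^{2,1}(Q_{T})}\leq C_{1}\delta .  \label{4.4}
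\end{equation}
\emph{In particular, for any of the domains considered, problem (\ref{1.1})--(\ref{1.3}) has at most one solution $v,m\in H_{0}^{2}(Q_{T})$ with bounded $\nabla v$ and $m$.}

\medskip
\noindent\textbf{Remarks 4.1:}
\begin{enumerate}
\item \emph{This statement contains \cite[Theorem 4.1]{KA}. The bounds on $F_{y}$ and $F_{z}$ assumed there give (\ref{4.1}). (The arXiv version prints $F_y$ twice in that assumption, but its proof uses both bounds.) The difference of the functions $m_{T}^{(i)}$ is measured there in $L_{2}(\Omega )$ and that of $m_{0}^{(i)}$ in $H^{1}(\Omega )$, so by (\ref{3.2}) the sum of the data norms there is at least $\delta$. The further bounds on $v_{i}$, $\Delta v_{i}$, $\nabla m_{i}$ and $\nabla \varkappa$ imposed there are not needed.}

\item \emph{In \cite{KA} the domain is fixed and is not listed among the parameters of $C_{1}$. The dependence on $|\Omega |$ cannot be avoided in either version. Indeed, take $K=\varkappa =1$ and $F(x,t,y,z)=y$. Comparing the zero solution with $v=\varepsilon |\Omega |(T-t)$, $m=\varepsilon$ for small $\varepsilon>0$ gives $C_{1}\geq |\Omega |\sqrt{T}/2$.}
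\end{enumerate}

\noindent\textbf{Proof of Theorem 4.1.} We check the two hypotheses of Theorem 3.1. Let $F_{i}$ be the interaction term in (\ref{1.1}) evaluated at $m_{i}$. Subtracting the equations for the two solutions, we obtain
\begin{align}
u_{t}-Au&=-u-\frac{\varkappa ^{2}}{2}\nabla (v_{1}+v_{2})\cdot \nabla u-(F_{1}-F_{2}),  \label{4.5}\\
p_{t}+Ap&=p-\nabla \cdot h,  \label{4.6}
\end{align}
where
\begin{equation*}
h=\varkappa ^{2}(m_{1}\nabla v_{1}-m_{2}\nabla v_{2})=\varkappa ^{2}(m_{1}\nabla u+p\nabla v_{2}).
\end{equation*}
By (\ref{4.1}), $|F_{1}-F_{2}|\leq M|p|+M^{2}\int_{\Omega }|p(y,t)|\,dy$. Hence (\ref{4.5}) and the Cauchy--Schwarz inequality give
\begin{equation}
\Vert u_{t}-Au\Vert \leq \Vert u\Vert +M^{3}\Vert \nabla u\Vert +(M+M^{2}|\Omega |)\Vert p\Vert .  \label{4.7}
\end{equation}

For almost every $t$, the functions $m_{i}$ and $\nabla v_{i}$ are bounded and belong to $H^{1}(\Omega )$. So $h$ belongs to $H^{1}(\Omega )$, and its normal component vanishes on $\partial \Omega$ by (\ref{1.2}). Multiply (\ref{4.6}) by $\eta \in H^{1}(\Omega )$ and use (\ref{3.3}) and the Gauss formula. Since $|h|\leq M^{3}(|\nabla u|+|p|)$, we get
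\begin{equation}
(p_{t},\eta )+(p,\eta )_{1}=(p,\eta )+(h,\nabla \eta )
\leq \Big(\Vert p\Vert +\frac{M^{3}}{\sqrt{\beta }}\big(\Vert \nabla u\Vert +\Vert p\Vert \big)\Big)\Vert \eta \Vert _{1}.  \label{4.8}
\end{equation}

By (\ref{4.7}) and (\ref{4.8}), conditions (\ref{3.4}) and (\ref{3.5}) hold with some $c=c(\beta ,M,|\Omega |)$. As $\beta \Delta u=u-Au$, estimate (\ref{3.6}) gives (\ref{4.2}) and (\ref{4.3}). For a prism, (\ref{4.4}) follows from (\ref{4.2}) and Lemma 2.1 applied to $u(\cdot ,t)$. Finally, equal data mean $\delta =0$, and then $u=p=0$. $\square$

\medskip
\noindent\textbf{Remark 4.2.} \emph{Liu and Yamamoto \cite{LY} also estimate the higher derivatives of $p$. Such an estimate follows here if, as in \cite{KA}, $|\nabla \varkappa |$, $|\nabla m_{i}|$ and $|\Delta v_{i}|$ are bounded by $M$ as well. In that case $|\nabla \cdot h|\leq C(M)(|\Delta u|+|\nabla u|+|\nabla p|+|p|)$. So by (\ref{4.2}), (\ref{4.3}) and (\ref{4.6}) the $L_2(Q_T)$ norm of $p_{t}+Ap$ is at most $C_{1}\delta$, with a larger $C_1$. Integrating the identity}
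\begin{equation*}
\Vert p_{t}\Vert ^{2}+\Vert Ap\Vert ^{2}+\frac{d}{dt}\Vert p\Vert _{1}^{2}=\Vert p_{t}+Ap\Vert ^{2},
\end{equation*}
\emph{we bound the $L_2(Q_T)$ norms of $p_{t}$ and $\Delta p$ by a constant times $\delta +\Vert p(0)\Vert _{H^{1}(\Omega )}$.}

\end{document}
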